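\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,fullpage}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\AltAv}{\widetilde{Av}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Invv}{Invv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\init}{in}
\newcommand{\AltB}{\widetilde{B}}
\newcommand{\AltQ}{\widetilde{Q}}
\newcommand{\AltR}{\widetilde{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\sig}{\sigma}

\begin{document}

\title{Pattern-Avoiding Birkhoff Polytopes and Inversion Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_n(132,312)$ and $\AltB_n(123)$ be the convex hulls of the matrices of the
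permutations avoiding $132$ and $312$, and of the alternating permutations avoiding
$123$. Davis and Sagan proved that chains in weak order form a regular, flag,
unimodular, reverse lexicographic triangulation of each. They deduced that both
polytopes are Gorenstein, with volumes given by hook formulas and with palindromic,
unimodal $h^*$-vectors.

We give a short proof of these results. A single identity converts a vertex of
$B_n(132,312)$ into its inversion set and back. This shows that $B_n(132,312)$ is
equivalent to an order polytope, a fact due to Banaian, Chepuri, Gunawan, and Pan.
We then observe that $\AltB_n(123)$ becomes a face of $B_n(132,312)$ when its
coordinates are permuted. So it too is equivalent to an order polytope, as Davis
and Sagan asked.
\end{abstract}

\maketitle

\section{Introduction}

Write $\symm_n$ for the set of permutations $\sig=a_1\dots a_n$ of
$[n]=\{1,\dots,n\}$. We say that $\sig$ \emph{avoids} a pattern $\pi$ if none of its
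subsequences is in the same relative order as $\pi$, and that $\sig$ is
\emph{alternating} if $a_1<a_2>a_3<\cdots$. Let $\Av_n(132,312)$ consist of the
permutations in $\symm_n$ avoiding $132$ and $312$, and $\AltAv_n(123)$ of the
alternating ones avoiding $123$. The \emph{matrix} $M_\sig=(m_{x,y})$ of $\sig$ has
$m_{x,y}=1$ if $a_x=y$ and zeros elsewhere. Our subjects are the polytopes
\begin{align*}
B_n(132,312)&=\conv\{M_\sig\mid\sig\in\Av_n(132,312)\},\\
\AltB_n(123)&=\conv\{M_\sig\mid\sig\in\AltAv_n(123)\}.
\end{align*}

The main theorem of Davis and Sagan~\cite{DS} is that each of these polytopes is
triangulated by the chains of a weak order on its vertices, and that the
triangulation is regular, flag, unimodular, and reverse lexicographic. Their proof
establishes unimodularity by induction along a shelling, and separately determines
a Gr\"obner basis by an argument adapted to each class. They then use
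$(P,\omega)$-partitions to show that the polytopes are Gorenstein. They also ask
whether the two polytopes are unimodularly equivalent to order polytopes
\cite[Question~5.1]{DS}.

Banaian, Chepuri, Gunawan, and Pan~\cite{BCGP} answered this affirmatively for
$B_n(132,312)$, as one case of a theorem about all Coxeter elements of $\symm_n$;
see~\cite{BCGPB} for type $B$. They determine the linear relations among the
vertices, construct a lattice-preserving projection, and follow it by a unimodular
transformation onto the order polytope of a heap. We know of no earlier answer for
$\AltB_n(123)$.

We also pass through order polytopes, but reach them directly. The equivalence for
$B_n(132,312)$ and its inverse are both read off from one identity,
equation~\eqref{eq:key}, so no description of the affine span, projection, or heap
is needed. The second polytope requires no further matrix computation, since it is
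a face of the first. We use no result of~\cite{DS} or~\cite{BCGP}.

Section~\ref{sec:pre} fixes terminology. Section~\ref{sec:main} contains the
identity and the reduction to a face. In Section~\ref{sec:tri} we deduce the
triangulation theorem (Theorem~\ref{thm:tri}) and the volumes, and in
Section~\ref{sec:ehr} the Gorenstein property and its consequences
(Theorem~\ref{thm:gor}). These last two sections apply classical arguments of
Stanley~\cite{StanleyTwo} and Hibi~\cite{Hibi}, which we write out in full.

\section{Preliminaries}\label{sec:pre}

\subsection{Inversions and Weak Order}

The inversions of $\sig=a_1\dots a_n$ can be recorded by position or by value:
\[
\Inv(\sig)=\{(i,j)\mid i<j,\ a_i>a_j\},\qquad
\Invv(\sig)=\{(u,v)\mid u<v,\ v\text{ precedes }u\text{ in }\sig\}.
\]
Thus $\Invv(\sig^{-1})=\Inv(\sig)$. \emph{Left weak order} is containment of the sets
$\Inv(\sig)$, and \emph{right weak order} is containment of the sets $\Invv(\sig)$
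\cite[Proposition~3.1.3]{BB}. As in~\cite{DS}, let $Q_n(132,312)$ be
$\Av_n(132,312)$ under right weak order, and let $\AltQ_n(123)$ be $\AltAv_n(123)$
under left weak order.

\subsection{Lattice Polytopes}

Volume, unimodularity, and the Gorenstein property always refer to the lattice of
integer points in the affine span of the polytope.

Call a bijection between the vertex sets of two lattice polytopes a
\emph{unimodular equivalence} if it and its inverse are both given by affine maps
with integer coefficients. The two maps are then inverse to each other on the
affine spans, so they identify the polytopes together with their lattices. Hence
they preserve all the properties considered in this paper.

For a finite poset $R$, let $J(R)$ be the distributive lattice of its (lower) order
ideals. The \emph{order polytope} of $R$ is
\[
\OO(R)=\conv\{\chi_I\mid I\in J(R)\}\subseteq\RR^R,
\]
where $\chi_I$ is the characteristic vector of $I$.

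\section{The Polytopes $B_n(132,312)$ and $\AltB_n(123)$}\label{sec:main}

\subsection{Avoiding $132$ and $312$}

Order the set $R_n=\{(u,v)\mid 1\le u<v\le n\}$ componentwise. The following lemma
is a form of the description of $Q_n(132,312)$ by shifted shapes in~\cite{DS}. The
three-element chains in its proof are the packets of Manin and
Schechtman~\cite{MS}.

\begin{lemma}\label{lem:ideals}
The map $\Invv$ is an isomorphism from $Q_n(132,312)$ to $J(R_n)$.
\end{lemma}

\begin{proof}
Each triple $u<v<w$ gives a chain $(u,v)<(u,w)<(v,w)$, and every cover of $R_n$
lies in such a chain. So a subset of $R_n$ is an ideal exactly when it meets each of
these chains in an initial segment. The four initial segments are the sets of
inverted pairs in the arrangements
\[
uvw,\qquad vuw,\qquad vwu,\qquad wvu,
\]
which are all the arrangements other than the patterns $132$ and $312$. Therefore
$\Invv(\sig)$ is an ideal if and only if $\sig\in\Av_n(132,312)$.

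Given an ideal $I$ and $u<v$, put $v$ before $u$ if $(u,v)\in I$, and after $u$
otherwise. By the list above this rule is transitive on every triple, so it defines
the unique permutation $\sig$ with $\Invv(\sig)=I$. Both posets are ordered by
containment of these sets.
\end{proof}

\begin{thm}\label{thm:first}
The map $M_\sig\mapsto\chi_{\Invv(\sig)}$ is a unimodular equivalence from
$B_n(132,312)$ to $\OO(R_n)$.
\end{thm}

\begin{proof}
The map is a bijection on vertices by Lemma~\ref{lem:ideals}. Write
$M_\sig=(m_{x,y})$ and $\chi_{\Invv(\sig)}=(z_{u,v})$. For $0<v-u\le n$, extend the
notation by setting $z_{u,v}=1$ if $u\le0$ and $z_{u,v}=0$ if $v>n$. We claim that
for all $i,y\in[n]$,
\begin{equation}\label{eq:key}
m_{1,y}+m_{2,y}+\dots+m_{i,y}=z_{y-i,\,y}-z_{y,\,y+i}.
\end{equation}

Since $\sig$ avoids $132$ and $312$, no entry lies in value between two earlier
entries. So the entries of any prefix form an interval. Say
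$\{a_1,\dots,a_i\}=\{s+1,\dots,s+i\}$. Then
\[
z_{u,\,u+i}=1\quad\text{if and only if}\quad u\le s.
\]
When $u\le0$ or $u+i>n$ this is our convention, because $0\le s\le n-i$. Otherwise
there are two cases. If $u\le s$, the prefix ending with $u$ contains $s+i$, and
hence $u+i$. If $u>s$, the prefix ending with $u+i$ contains $s+1$, and hence $u$.
It follows that both sides of~\eqref{eq:key} equal $1$ when $s<y\le s+i$ and equal
$0$ otherwise, proving the claim.

Taking differences of~\eqref{eq:key} in $i$ expresses each entry of $M_\sig$ as an
integer affine function of the $z_{u,v}$. Summing~\eqref{eq:key} over the positive
$y$ in the sequence $u,u-i,u-2i,\dots$ gives $1-z_{u,u+i}$ on the right, and so
expresses each $z_{u,v}$ as an integer affine function of the $m_{x,y}$. None of
these functions depends on $\sig$.
\end{proof}

As an example, take $\sig=34251$ and $i=2$, so that $s=2$. For $u=-1,0,\dots,5$ the
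values of $z_{u,u+2}$ are $1,1,1,1,0,0,0$. Subtracting terms two apart gives
$0,0,1,1,0$, the characteristic vector of $\{a_1,a_2\}=\{3,4\}$.

Summing~\eqref{eq:key} over a whole residue class modulo $i$ gives a linear relation
satisfied by every vertex. Summing relations of this kind appear
in~\cite[Section~4]{BCGP}. Partial sums of matrix entries were used earlier by
M\'esz\'aros, Morales, and Striker~\cite{MMS} to identify faces of the alternating
sign matrix polytope with order polytopes.

\subsection{Alternating Permutations Avoiding $123$}

From now on let $\ell=\lfloor n/2\rfloor$ and $k=\lceil n/2\rceil$. Given
$\sig=a_1\dots a_n\in\symm_n$, put $b_i=a_{2i-1}$ for $i\in[\ell]$, and let
$c_1,\dots,c_k$ be the remaining entries read from right to left. Thus
$a_{2i}=c_{k+1-i}$ for $i\in[\ell]$. Define
\[
\hat\sig=(b_1\dots b_\ell\,c_1\dots c_k)^{-1}.
\]
Then $\sig\mapsto\hat\sig$ is a bijection of $\symm_n$, and $M_\sig\mapsto M_{\hat\sig}$
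is a fixed permutation of the $n^2$ coordinates. We will need the ideals
$L\subseteq U$ of $R_n$ and the subposet $\AltR_n$ given by
\[
L=\{(u,v)\in R_n\mid v\le\ell\},\qquad U=\{(u,v)\in R_n\mid u+v\le n\},\qquad
\AltR_n=U\setminus L.
\]

\begin{lemma}\label{lem:interval}
The map $\sig\mapsto\Invv(\hat\sig)$ is an isomorphism from $\AltQ_n(123)$ to the
interval $[L,U]$ of $J(R_n)$.
\end{lemma}

\begin{proof}
For $\sig\in\symm_n$ write $I=\Invv(\hat\sig)=\Inv(b_1\dots b_\ell\,c_1\dots c_k)$.
We show that each of the conditions $\sig\in\AltAv_n(123)$ and $I\in[L,U]$ is
equivalent to
\begin{equation}\label{eq:bc}
b_1>\dots>b_\ell,\qquad c_1<\dots<c_k,\qquad b_i<c_{k+1-i}\ \text{ for }i\in[\ell].
\end{equation}

If $\sig\in\AltAv_n(123)$, then each $a_{2i-1}<a_{2i}$ is an ascent, with no entry
smaller than $a_{2i-1}$ to its left and none larger than $a_{2i}$ to its right. This
gives~\eqref{eq:bc}. Conversely, under~\eqref{eq:bc} the permutation $\sig$ is a
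union of two decreasing subsequences, so it avoids $123$. Moreover $a_{2i}$ exceeds
$a_{2i-1}=b_i$ and every later $b$ or $c$, so $\sig$ is alternating.

The conditions in~\eqref{eq:bc} say that $I$ contains $L$, contains no pair $(u,v)$
with $u>\ell$, and contains no pair $(i,n+1-i)$. So they hold if
$L\subseteq I\subseteq U$. Conversely, under~\eqref{eq:bc} we have
\[
I=L\cup\{(i,\ell+j)\mid b_i>c_j\}.
\]
This is an ideal because the $b_i$ decrease and the $c_j$ increase. It lies in $U$
because $b_i>c_j$ forces $j\le k-i$.

By Lemma~\ref{lem:ideals}, each ideal of $R_n$ is $\Invv(\hat\sig)$ for exactly one
$\sig\in\symm_n$, so our map is a bijection. It remains to compare the orders.
Under~\eqref{eq:bc}, the only pairs of entries whose relative size can vary are
$b_i,c_j$ with $j\le k-i$. Such a $c_j$ lies to the right of $b_i$ in $\sig$, so their
positions belong to $\Inv(\sig)$ exactly when $(i,\ell+j)\in I$. Thus containment of
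the sets $\Inv(\sig)$ agrees with containment of the sets $I$.
\end{proof}

\begin{thm}\label{thm:second}
Up to a permutation of coordinates, $\AltB_n(123)$ is a face of $B_n(132,312)$. The
map $\sig\mapsto\Invv(\hat\sig)\setminus L$ is an isomorphism from $\AltQ_n(123)$ to
$J(\AltR_n)$, and it induces a unimodular equivalence from $\AltB_n(123)$ to
$\OO(\AltR_n)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:interval}, the map $M_\sig\mapsto M_{\hat\sig}$ followed by the
equivalence of Theorem~\ref{thm:first} carries $\AltB_n(123)$ onto
$\conv\{\chi_I\mid I\in[L,U]\}$. This is the face of $\OO(R_n)$ on which the
coordinates in $L$ are $1$ and those outside $U$ are $0$. Deleting these constant
coordinates gives $\OO(\AltR_n)$, since $I\mapsto I\setminus L$ is an isomorphism from
$[L,U]$ to $J(\AltR_n)$.
\end{proof}

For example, $\sig=68472513$ gives $\hat\sig=(64213578)^{-1}=43526178$, which avoids
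$132$ and $312$. The corresponding ideal of $\AltR_8$ is $\{(1,5),(1,6),(2,5)\}$.

\section{Triangulations}\label{sec:tri}

A triangulation is \emph{unimodular} if its simplices have normalized volume $1$,
and \emph{flag} if its minimal nonfaces have two elements. It is \emph{regular} if
its maximal simplices are the domains of linearity of a convex piecewise linear
function.

Give each vertex $v$ of a lattice polytope a variable $t_v$, and let $K$ be the
kernel of the ring map $t_v\mapsto\xi_0\,\xi^v$. This is the \emph{toric ideal} of the
polytope whenever the vertices support a unimodular triangulation. It depends only
on the affine relations among the vertices. Order the variables, and declare the
larger of two monomials of equal degree to be the one with the smaller exponent of
the least variable at which they differ. A triangulation is \emph{reverse
lexicographic} for this ordering if the radical of the initial ideal $\init(K)$ is
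its Stanley--Reisner ideal, the ideal generated by the products of variables over
its nonfaces.

\begin{prop}[Stanley~\cite{StanleyTwo}, Hibi~\cite{Hibi}]\label{prop:order}
Let $R$ be a poset with $d$ elements.
\begin{enumerate}
\item[(a)] The polytope $\OO(R)$ is the set of order-reversing maps $R\to[0,1]$. It
has dimension $d$, and its normalized volume is the number of linear extensions
of $R$.
\item[(b)] The simplices $\conv\{\chi_I\mid I\in C\}$, for $C$ a chain in $J(R)$, form
a regular, flag, unimodular triangulation of $\OO(R)$.
\item[(c)] This triangulation is reverse lexicographic for every ordering of $J(R)$
which extends inclusion.
\end{enumerate}
\end{prop}

\begin{proof}
The hyperplanes $z_p=z_q$ subdivide the set of order-reversing maps $z\colon R\to[0,1]$
into the simplices
\[
1\ge z_{p_1}\ge\dots\ge z_{p_d}\ge0,
\]
one for each linear extension $p_1,\dots,p_d$. The vertices of such a simplex are the
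characteristic vectors of the ideals $\{p_1,\dots,p_j\}$ for $0\le j\le d$. These form
a maximal chain of $J(R)$, and every maximal chain arises in this way. Consecutive
vertices differ by distinct unit vectors, so each simplex is unimodular. The
simplices are the domains of linearity of the convex function
$\sum_{p,q}|z_p-z_q|$, so the triangulation is regular. It is flag because pairwise
comparable ideals form a chain. This proves (a) and (b).

For (c), write $t_I$ for the variable of $\chi_I$. The Stanley--Reisner ideal $N$ is
generated by the products $t_It_{I'}$ with $I,I'$ incomparable. Such a product is the
initial term of $t_It_{I'}-t_{I\cap I'}t_{I\cup I'}\in K$, since $t_{I\cap I'}$ is the
least of the four variables. So $N\subseteq\init(K)$. A monomial outside $N$ has the
form $t_{I_1}\cdots t_{I_m}$ with $I_1\supseteq\dots\supseteq I_m$. It is determined by
its image $\xi_0^m\xi^f$, because $I_j=\{p\mid f_p\ge j\}$. Hence the monomials
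outside $N$ are linearly independent modulo $K$. Those outside $\init(K)$ are among
them and already span the quotient by $K$. Therefore $\init(K)=N$, which is radical.
\end{proof}

We can now prove the main theorem of~\cite{DS}.

\begin{thm}\label{thm:tri}
Let $(B,Q)$ be either $(B_n(132,312),Q_n(132,312))$ or $(\AltB_n(123),\AltQ_n(123))$.
Then $Q$ is a distributive lattice, and the simplices $\conv\{M_\sig\mid\sig\in C\}$,
for $C$ a chain in $Q$, form a regular, flag, unimodular triangulation of $B$. It is
reverse lexicographic for every linear extension of $Q$, and in particular for the
lexicographic order on permutations.
\end{thm}

\begin{proof}
Lemma~\ref{lem:ideals} and Theorems~\ref{thm:first} and~\ref{thm:second} identify
$(B,Q)$ with $(\OO(R),J(R))$ for $R=R_n$ or $R=\AltR_n$. Apply
Proposition~\ref{prop:order}. Lexicographic order extends both weak orders, since a
cover in either one exchanges two entries and moves the larger to the left.
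\end{proof}

\begin{cor}\label{cor:vol}
With $k=\lceil n/2\rceil$, the polytopes $B_n(132,312)$ and $\AltB_n(123)$ have
dimensions $\binom n2$ and $\binom k2$, and normalized volumes
\[
\Vol B_n(132,312)=\binom n2!\,\prod_{i=1}^{n-1}\frac{(i-1)!}{(2i-1)!},\qquad
\Vol\AltB_n(123)=\binom k2!\,\prod_{i=1}^{k-1}\frac1{(2i-1)^{k-i}}.
\]
\end{cor}

\begin{proof}
The map $(u,v)\mapsto(u,v-1)$ identifies $R_n$ with the shifted diagram of shape
$(n-1,\dots,1)$. The map $(u,v)\mapsto(u,v-\ell)$ identifies $\AltR_n$ with the Young
diagram of shape $(k-1,\dots,1)$. By Proposition~\ref{prop:order}(a), the dimensions
count the cells of these shapes and the volumes count their standard tableaux.

A shifted shape $\lambda$ has
$|\lambda|!\prod_i\frac1{\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}$
standard tableaux~\cite{Thrall}, which gives the first formula. For an ordinary shape
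the number is $|\lambda|!$ divided by the product of the hook lengths~\cite{FRT}, and
our shape has $k-i$ hooks of length $2i-1$.
\end{proof}

In the arXiv version of~\cite{DS} the second dimension is printed as
$\binom{n}{\lfloor n/2\rfloor}$. The correct value $\binom k2$ is the one underlying the
volume formula given there.

\section{Ehrhart Theory}\label{sec:ehr}

The \emph{$h^*$-vector} of a lattice polytope $P$ is the coefficient sequence of the
polynomial $(1-t)^{\dim P+1}\sum_{m\ge0}\mathcal L_P(m)t^m$, where $\mathcal L_P(m)$
counts the lattice points of $mP$. We call $P$ \emph{Gorenstein} if some positive
integer dilate of $P$ has a lattice translate which contains the origin in its
interior and whose polar dual is a lattice polytope. We use the same two general
facts as~\cite{DS}.

\begin{thm}[Stanley~{\cite[Theorem~4.4]{StanleyHilbert}}, Bruns and R\"omer~\cite{BR}]
\label{thm:cited}
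The $h^*$-vector of a Gorenstein polytope is palindromic. If the polytope also has a
regular unimodular triangulation, then its $h^*$-vector is unimodal. \qed
\end{thm}

The proof below is the standard one for the order polytope of a graded poset;
see~\cite{Hibi}, and also~\cite{RW} for unimodality in that setting.

\begin{thm}\label{thm:gor}
For all $n$, the polytopes $B_n(132,312)$ and $\AltB_n(123)$ are Gorenstein, and their
$h^*$-vectors are palindromic and unimodal.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:tri} and~\ref{thm:cited}, it suffices to show that $\OO(R)$ is
Gorenstein for $R=R_n$ and $R=\AltR_n$. If $R$ is empty, the polytope is a point and
the claim is trivial. Otherwise put $\rho(u,v)=2n-u-v$ on $R_n$ and
$\rho(u,v)=n+1-u-v$ on $\AltR_n$. In each case $\rho$ equals $1$ at every maximal
element and drops by $1$ along every cover. Let $r$ be its value at the unique
minimal element. By Proposition~\ref{prop:order}(a), the polytope $(r+1)\OO(R)-\rho$
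is defined by
\[
z_q-z_p\le1\ \ (q\text{ covers }p),\qquad -z_p\le1\ \ (p\text{ maximal}),\qquad
z_p\le1\ \ (p\text{ minimal}).
\]
So the origin is interior, and the polar dual is the convex hull of the coefficient
vectors of the left-hand sides. These are integer vectors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGP}
E. Banaian, S. Chepuri, E. Gunawan, and J. Pan.
\newblock $c$-Birkhoff polytopes.
\newblock {\em Algebr. Comb.}, 9(1):183--230, 2026. arXiv:2504.07505.

\bibitem{BCGPB}
E. Banaian, S. Chepuri, E. Gunawan, and J. Pan.
\newblock Type $B$ $c$-Birkhoff polytopes are order polytopes.
\newblock arXiv:2607.00646, 2026.

\bibitem{BB}
A. Bj\"orner and F. Brenti.
\newblock {\em Combinatorics of Coxeter Groups}.
\newblock Graduate Texts in Mathematics 231. Springer, New York, 2005.

\bibitem{BR}
W. Bruns and T. R\"omer.
\newblock $h$-vectors of Gorenstein polytopes.
\newblock {\em J. Combin. Theory Ser. A}, 114(1):65--76, 2007.

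\bibitem{DS}
R. Davis and B. Sagan.
\newblock Pattern-avoiding polytopes.
\newblock {\em European J. Combin.}, 74:48--84, 2018. arXiv:1609.01782.

\bibitem{FRT}
J. S. Frame, G. de B. Robinson, and R. M. Thrall.
\newblock The hook graphs of the symmetric group.
\newblock {\em Canadian J. Math.}, 6:316--324, 1954.

\bibitem{Hibi}
T. Hibi.
\newblock Distributive lattices, affine semigroup rings and algebras with
straightening laws.
\newblock In {\em Commutative Algebra and Combinatorics}, Adv. Stud. Pure Math. 11,
pages 93--109, 1987.

\bibitem{MS}
Yu. I. Manin and V. V. Schechtman.
\newblock Arrangements of hyperplanes, higher braid groups and higher Bruhat orders.
\newblock In {\em Algebraic Number Theory}, Adv. Stud. Pure Math. 17, pages 289--308,
1989.

\bibitem{MMS}
K. M\'esz\'aros, A. H. Morales, and J. Striker.
\newblock On flow polytopes, order polytopes, and certain faces of the alternating
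sign matrix polytope.
\newblock {\em Discrete Comput. Geom.}, 62:128--163, 2019. arXiv:1510.03357.

\bibitem{RW}
V. Reiner and V. Welker.
\newblock On the Charney--Davis and Neggers--Stanley conjectures.
\newblock {\em J. Combin. Theory Ser. A}, 109(2):247--280, 2005.

\bibitem{StanleyHilbert}
R. P. Stanley.
\newblock Hilbert functions of graded algebras.
\newblock {\em Advances in Math.}, 28(1):57--83, 1978.

\bibitem{StanleyTwo}
R. P. Stanley.
\newblock Two poset polytopes.
\newblock {\em Discrete Comput. Geom.}, 1(1):9--23, 1986.

\bibitem{Thrall}
R. M. Thrall.
\newblock A combinatorial problem.
\newblock {\em Michigan Math. J.}, 1:81--88, 1952.

\end{thebibliography}

\end{document}
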